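# The asymptotic linear programming bound for self-dual Kleinian codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every self-dual code over the Kleinian four group of sufficiently large length $n$ has minimal weight $d<0.30164\,n$. More precisely, we determine the exact asymptotic value of the linear program given by the MacWilliams identity and the shadow inequalities. This value is strictly below what Delsarte's program, or the recent quantum-channel bounds, can give for quaternary codes of rate $1/2$. We also improve the Krasikov–Litsyn bound for doubly even binary codes, and Rains's bounds for ternary self-dual codes and even unimodular lattices.

## 1. Introduction

A self-dual Kleinian code is a subgroup $C=C^\perp$ of $K^n$, where $K=\mathbb Z_2\times\mathbb Z_2$ carries its symplectic form [H]. These are the self-dual additive codes over $\mathbb F_4$. Put
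$$S(x,y)=\Big(\frac{x+3y}2,\frac{x-y}2\Big).$$
Call a real form $W=x^n+\sum_{w\ge d}A_wx^{n-w}y^w$ *admissible of distance at least $d$* if $W\circ S=W$, all $A_w\geq 0$, and its shadow
$$W^*(x,y)=W\Big(\frac{x+3y}2,\frac{y-x}2\Big)=\sum_w B_wx^{n-w}y^w$$
has all $B_w\ge0$. Let $d_{LP}(n)$ be the largest $d$ for which such a form exists.

The weight enumerator of a self-dual Kleinian code is admissible [H, Theorem 1 and the proof of Lemma 1]. So is the enumerator of any pure state of $n$ qubits [SL, R2]. The latter has distance at least $k+1$ if the state is $k$-uniform, that is, if all its $k$-qubit reductions are maximally mixed.

### Previous results

Höhn [H, Theorems 11 and 15] gave the bound $d\le\lfloor n/2\rfloor+1$ for all self-dual codes, and $d\le2\lfloor n/6\rfloor+2$ for even ones. Rains proved $d\le 2\lfloor n/6\rfloor+3$ in general [R1], and later [R3]
$$\limsup d/n\le(3-\sqrt3)/4=0.31698\ldots$$

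Bounds for arbitrary quaternary codes of rate $1/2$ do slightly better. Aaltonen's first linear programming bound gives about $0.3161$. Refinements are due to Aaltonen [A] and Ben-Haim–Litsyn [BL]. The strongest bound of this kind that I know is the optimized channel bound of Alrabiah–Guruswami [AG]. Akhiiarov, Boyvalenkov, Cherkashin and Raigorodskii [ABCR] show that it improves on the earlier ones. For binary codes, Salmon [S] determined the exact Delsarte bound at rate $1/2$.

### New results

For real $t$ put
$$k(t)=\frac{3}{4\pi\cosh(3t/2)},\qquad b(t)=\tfrac13\tanh^2\tfrac t2,\qquad \tau(t)=2\operatorname{artanh}\big(\tfrac13\tanh\tfrac t2\big).$$
Let $\nu\in L^1(\mathbb R)$ be the unique solution (Lemma 1) of
$$\nu(t)=k(t)-\int k\big(t-\tau(t')\big)\,\nu(t')\,dt'.\tag{1}$$
Put $d\mu=\nu\,dt$ and
$$\delta_*=\int\frac{1-b}{1+b}\,d\mu .$$

**Theorem 1.** *We have*
$$\lim_{n\to\infty} \frac{d_{LP}(n)}n=\delta_*,\qquad 0.30154<\delta_*<0.30164.$$
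*In particular, for large $n$, every self-dual Kleinian code of length $n$, even or not, has $d<0.30164\,n$, and every $k$-uniform state of $n$ qubits has $k<0.30164\,n$.*

The next theorem shows that this is a strict improvement on the unrestricted bounds, however their parameters are optimized.

**Theorem 2.** *Let $0<\delta<1-\log2=0.30685\ldots$. For large $n$ there is an $S$-invariant form $x^n+\sum_{w>\delta n}A_wx^{n-w}y^w$ with all $A_w\ge0$. Consequently, neither Delsarte's program nor the channel bound of [AG, ABCR] gives a quaternary rate bound below $1/2$ at relative distance $\delta$.*

A simpler form of the method applies to the classical analogues.

**Theorem 3.** *The following upper bounds hold for $\limsup d/n$, where $d$ is the minimal weight or the minimal norm.*

| family | previous bound | new bound |
|---|---|---|
| doubly even self-dual binary codes | $0.16562\ldots$ [KL] | $0.1647$ |
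| self-dual ternary codes | $0.24669\ldots$ [R3] | $0.2438$ |
| even unimodular lattices | $0.083321\ldots$ [R3] | $0.08331$ |

All these results are asymptotic, and the constants in Theorem 3 are not claimed to be optimal.

**Sources of the method.** Estimating linear relations among the $A_w$ and $B_w$ by the saddle-point method follows Rains [R3]. Bounding the weight distribution by a binomial one first follows Krasikov and Litsyn [KL]. The lower bounds adapt the mass-concentration argument of OpenAI [O] and Salmon [S], which rests on a Dirichlet problem. The main new ingredient is a function $\Lambda$, built from the solution of such a problem. It replaces the reciprocal of the Gleason polynomial in Rains's relations.

## 2. Notation

For a form $F$ we write $F(z)=F(1,z)$. Let $T(x,y)=(x,-y)$ and
$$P(z)=\frac{1+3z}2,\qquad s(z)=\frac{1-z}{1+3z},\qquad \sigma(r)=\frac{3r}{1+3r},\qquad R(\kappa)=\frac{\kappa}{3(1-\kappa)}.$$
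Thus $\sigma=rP'/P$, and $R$ is the inverse function of $\sigma$. An $S$-invariant form of degree $n$ satisfies $F(z)=P(z)^nF(s(z))$.

The forms $f=x^2+3y^2$ and $g=y^2(x^2-y^2)^2$ are invariant under $S$ and $T$. The fibres of
$$j(z)=\frac{f(z)^3}{g(z)}=\frac{(1+3z^2)^3}{z^2(1-z^2)^2}$$
are the orbits $\{\pm z,\pm s(z),\pm s(-z)\}$. Since $s$ maps $\{|z|<1/3\}$ onto $\{\operatorname{Re}z>1/3\}$, the function $j$ is a univalent function of $z^2$ on $|z|<1/3$.

The Laurent coefficients of $j$ in $z^2$ are positive, so $|j(z)|<j(|z|)$ for non-real $z$ in the unit disc. The function
$$\chi(z)=-\frac{zj'(z)}{j(z)}=2-\frac{4z^2}{1-z^2}-\frac{18z^2}{1+3z^2}$$
has negative derivative on $(0,1)$ and vanishes at $1/3$.

## 3. The constant $\delta_*$

For $0<\varphi<\pi$ let $Q_\varphi(t)=\sin\varphi/(\cosh t+\cos\varphi)$. We use the standard Fourier transforms
$$\widehat k(\xi)=\frac1{2\cosh(\pi\xi/3)},\qquad \widehat Q_\varphi(\xi)=2\pi\frac{\sinh\varphi\xi}{\sinh\pi\xi}.\tag{2}$$

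**Lemma 1.** *Equation (1) has a unique solution in $L^1$. It is even and satisfies $0\le\nu\le k$. Moreover $\mu(\mathbb R)=1/3$, $\int b\,d\mu\le1/54$, and $0.30154<\delta_*<0.30164$.*

*Proof.* Since $\int k=1/2$, the right side of (1) is a contraction of $L^1$. Write $\tau=\tau(t')$ and $b=b(t')\in[0,1/3)$, so that $\tanh^2(\tau/2)=b/3$. Then
$$\frac{k(t-\tau)+k(t+\tau)}{2k(t)}\le\cosh\frac{3\tau}2=\frac{1+b}{(1-b/3)^{3/2}}\le1+\frac95b\le\frac85,\tag{3}$$
where the second inequality follows from convexity in $b$. Hence the contraction preserves the closed set of even functions between $0$ and $k$. This proves the first two assertions.

For bounded even $\psi$, equation (1) gives
$$\int\psi\,d\mu=(k*\psi)(0)-\int(k*\psi)(\tau)\,d\mu.\tag{4}$$
Taking $\psi=1$ gives $\mu(\mathbb R)=1/3$.

Next take $\psi=b$. The substitution $x=\sinh(t/2)$ gives
$$(k*b)(0)=\frac1{2\pi}\int\frac{x^2\,dx}{(1+x^2)^2(1+4x^2)}=\frac1{36}.$$
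The functions $k$ and $\frac13-b$ are symmetric decreasing, so $k*b$ is smallest at $0$. By (3), $(k*b)(\tau)\le(1+\frac95b)/36$. Thus $m=\int b\,d\mu$ satisfies $\frac1{54}-\frac m{20}\le m\le\frac1{54}$, that is,
$$10/567\le m\le1/54.$$

Finally take $\psi=\frac{1-b}{1+b}=\frac12+\frac{\sqrt3}2Q_{\pi/3}$. By (2), $k*Q_{\pi/3}=Q_{2\pi/3}-2\pi k$. This gives
$$(k*\psi)(\tau)=\Phi(b):=\frac14+\frac{v^2}{4(2+v)},\qquad v=\sqrt{3-b}.$$
On $[0,1/3]$ we have $-\Phi'(b)=\frac{v+4}{8(v+2)^2}\in[0.0514,\,0.0534]$. By (4),
$$\delta_*=\tfrac23\Phi(0)+\int\big(\Phi(0)-\Phi(b)\big)d\mu.$$
The first term is $\frac76-\frac{\sqrt3}2=0.300641\ldots$. The second lies between $0.0514\,m>0.000906$ and $0.0534\,m<0.000989$. ∎

For $\operatorname{Re}\zeta>0$ define, with principal logarithms,
$$H(\zeta)=\frac12\int\big[\log(\zeta^2+b)-\log(1+b\zeta^2)\big]d\mu,$$
$$\kappa(\zeta)=\zeta H'(\zeta)=\int\frac{(1-b^2)\zeta^2\,d\mu}{(\zeta^2+b)(1+b\zeta^2)}.$$
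At $\zeta=e^{\pm i\theta}$ the last integral equals
$$\kappa_\theta=\int\frac{(1-b^2)\,d\mu}{(1+b)^2-4b\sin^2\theta}.$$
This function of $\theta$ is real analytic, even, $\pi$-periodic and increasing on $[0,\pi/2]$. Its mean is $1/3$, because the integrand is a Poisson kernel. It is convex in $\sin^2\theta$, and
$$\kappa_{\pi/2}-\kappa_0=\int\frac{4b}{1-b^2}\,d\mu\le\frac92\cdot\frac1{54}.$$
Therefore
$$\delta_*=\kappa_0\le\kappa_\theta\le\delta_*+\tfrac1{12}\sin^2\theta<0.39.\tag{5}$$

**Lemma 2.** *If $\operatorname{Re}\zeta>0$ and $\operatorname{Re}s(\zeta)>0$, then $H(\zeta)=\log P(\zeta)+H(s(\zeta))$.*

*Proof.* By analytic continuation we may assume $0<\zeta<1$. Put $\zeta=\tan(\varphi/2)/\sqrt3$. Then $s$ becomes $\varphi\mapsto2\pi/3-\varphi$. Since $f(\zeta)=P(\zeta)^2f(s(\zeta))$, we must show that
$$\widetilde H=H-\tfrac12\log f=H+\log\cos(\varphi/2)$$
is symmetric about $\varphi=\pi/3$.

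Up to a factor independent of $\varphi$, the quotient $(\zeta^2+b)/(1+b\zeta^2)$ equals $(\cosh t-\cos\varphi)/(\cosh\tau+\cos\varphi)$. Hence
$$2\frac{d\widetilde H}{d\varphi}=\int Q_{\pi-\varphi}\,d\mu-\int Q_\varphi\,d\mu',$$
where $\mu'$ is the unit mass at $0$ minus the image of $\mu$ under $\tau$. Equation (1) says that $\nu=k*\mu'$. By (2), the right side is therefore
$$\int\widehat\nu(\xi)\,\frac{\sinh((\pi-\varphi)\xi)-\sinh((\varphi+\frac\pi3)\xi)-\sinh((\varphi-\frac\pi3)\xi)}{\sinh\pi\xi}\,d\xi .$$
This changes sign under $\varphi\mapsto2\pi/3-\varphi$. ∎

## 4. The function $\Lambda$

Let $\Gamma$ be the analytic Jordan curve $z(\theta)=R(\kappa_\theta)e^{i\theta}$, and let $D$ be its interior. Put $r_*=R(\delta_*)$. By (5), $r_*\le|z|<1/4$ on $\Gamma$. So $\overline D$, $s(\overline D)$ and $-s(\overline D)$ are disjoint neighbourhoods of $0$, $1$ and $-1$. Let $U$ be the complement of their union in the Riemann sphere.

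**Proposition 3.** *There is a function $\Lambda$, holomorphic near $\overline U$, whose only zero is a zero of order $6$ at $\infty$, with the following properties.*

(a) *$\Lambda$ is even, $\Lambda(s(z))=P(z)^6\Lambda(z)$, and $\Lambda>0$ on $[r_*,s(r_*)]$.*

(b) *$|\Lambda(z)|=P(|z|)^{-6}$ on $\Gamma$.*

(c) *Put $\omega=-z\Lambda'/(6\Lambda)$. For $r_*<\rho<s(r_*)$ we have $\omega'(\rho)\le0$, $\omega(\rho)<\sigma(\rho)$ and $P(\rho)^6\Lambda(\rho)>1$.*

(d) *For such $\rho$, the set $\{|z|\le\rho\}\setminus D$ lies in $\overline U$, and $|\Lambda(z)|\le\Lambda(\rho)$ whenever $|z|=\rho$ and $z\notin D$.*

*Proof.* **Step 1: two invariant functions.** Put
$$X(\zeta)=2(1-\kappa)e^{H},\qquad Y(\zeta)=\frac{2\kappa e^{H}}{3\zeta}.$$
These are the values of $2h_x$ and $\frac23h_y$ at $(1,\zeta)$, where $h(x,y)=xe^{H(y/x)}$. Lemma 2 says that $h\circ S=h$. Differentiating gives $(X,Y)(\zeta)=S\big((X,Y)(s(\zeta))\big)$. Hence
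$$F=f(X,Y)^3\quad\text{and}\quad G=g(X,Y)$$
are invariant under $s$.

Consider the Jordan domain
$$\Omega=\{|\zeta|<1,\ \operatorname{Re}\zeta>0,\ \operatorname{Im}\zeta<0,\ |\zeta+\tfrac13|>\tfrac23\},$$
with corners $1/3$, $1$, $-i$ and $-i/\sqrt3$. On $\Omega$ we have $|\zeta-i\sqrt b|\ge\frac13$ and
$$|\zeta+i\sqrt b|\ge\tfrac23-\sqrt{b+\tfrac19}\ge\tfrac34(\tfrac13-b).$$
Also $\int(\frac13-b)^{-1}d\mu<\infty$, because $\nu\le k$. By dominated convergence, $H$, $\kappa$, $F$ and $G$ are continuous on $\overline\Omega$.

The functions $F$ and $G$ are real on the three sides of $\Omega$ other than the arc of the unit circle:

- On the real side this is clear.
- On $|\zeta+\frac13|=\frac23$ it follows from $s(\zeta)=\bar\zeta$.
- On the imaginary side, $\kappa$ is real and $\operatorname{Im}H=-\pi/6$. So $X^2$ and $Y^2$ lie in $e^{-i\pi/3}\mathbb R$.

Map $\Omega$ conformally onto a half-disc, so that the arc of the unit circle goes to the semicircle. By Schwarz reflection, $F$ and $G$ become holomorphic functions on a disc $\mathbb D$, continuous on its closure.

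**Step 2: definition of $\Lambda$.** At $\zeta=e^{-i\theta}$ we have $Y/X=z(\theta)$ and
$$X=X_\theta:=2(1-\kappa_\theta)\exp\Big(-i\int_0^\theta\kappa_{\theta'}\,d\theta'\Big).$$
Thus $\partial\mathbb D$ is parametrized by $-\pi/2\le\theta\le\pi/2$, and on it
$$G=X_\theta^6\,z(\theta)^2(1-z(\theta)^2)^2,\qquad F/G=j(z(\theta)).$$
The three factors of $G$ have winding numbers $-1$, $1$ and $0$; for the first we use that $\kappa_\theta$ has mean $1/3$. So $G$ has no zeros.

Therefore $\iota=F/G$ is holomorphic on $\mathbb D$. It is injective on $\partial\mathbb D$, by Section 2. By the argument principle, it maps $\mathbb D$ conformally onto the interior of the Jordan curve $j(\Gamma)$. The exterior of this curve is $j(D)$, so $U=j^{-1}(\iota(\mathbb D))$. Define
$$\Lambda(z)=\frac{G(\iota^{-1}(j(z)))}{g(z)}\qquad(z\in\overline U).$$

The statement about zeros and the two symmetries in (a) are immediate, and $\Lambda(\bar z)=\overline{\Lambda(z)}$. On $\Gamma$ we have $\Lambda(z(\theta))=X_\theta^6$. This gives (b), since $P(R(\kappa))=1/(2(1-\kappa))$. It also gives $\Lambda(r_*)>0$, and hence the positivity in (a). These boundary values are real analytic, so $\Lambda$ continues across $\Gamma$, and by symmetry across all of $\partial U$.

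**Step 3: proof of (c).** Along $\Gamma$,
$$d\log X_\theta=-i\kappa_\theta\,d\theta-\frac{d\kappa_\theta}{1-\kappa_\theta}=-\kappa_\theta\,d\log z(\theta).$$
So $\omega(z(\theta))=\kappa_\theta$ is real. Differentiating (a) gives
$$\omega(s(z))=\frac{(1-z)\big(3z-(1+3z)\omega(z)\big)}{4z}.\tag{6}$$
At $z=z(\theta)$, writing $\kappa=\kappa_\theta$, the right side is
$$\tfrac14\big(3(1-\kappa)-\kappa e^{i\theta}\big)(1-e^{-i\theta}).$$
Its imaginary part is $\frac14(3-4\kappa)\sin\theta$. Since $s$ interchanges the upper and lower half-planes, $\operatorname{Im}\omega\le0$ on the upper half of $s(\Gamma)$.

Moreover $\omega$ is real on both axes and holomorphic at $\infty$. The maximum principle gives
$$\operatorname{Im}\omega\le0\quad\text{on the part of }U\text{ in the first quadrant}.\tag{7}$$
Hence $\omega'\le0$ on $(r_*,s(r_*))$. It follows that $\omega(\rho)\le\omega(r_*)=\delta_*<\sigma(\rho)$ there. So $P^6\Lambda$ increases strictly from its value $1$ at $r_*$.

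**Step 4: proof of (d).** For the first assertion it suffices to show that $|s(z)|\ge s(r_*)$ on $\overline D$. Since $s$ has no zero there, it suffices to check this on $\Gamma$.

Put $\gamma=3s(r_*)=3-4\delta_*\in(1.79,1.8)$, $\kappa=\kappa_\theta$ and $c=1-\cos\theta$. Then
$$9|s(z(\theta))|^2=\frac{(3-4\kappa)^2+6\kappa(1-\kappa)c}{1-2\kappa(1-\kappa)c}.$$
By (5), $\kappa-\delta_*\le c/6$. Hence
$$(3-4\kappa)^2\ge\gamma^2-8\gamma(\kappa-\delta_*)\ge\gamma^2-2.4c.$$
Also $\kappa(1-\kappa)(6+2\gamma^2)\ge0.21\cdot12.4>2.4$. So the quotient is at least $\gamma^2$, as required.

Since $\kappa_\theta$ increases on $[0,\pi/2]$, the points of the first quadrant with $|z|=\rho$ and $z\notin D$ form an arc starting at $\rho$. Along this arc, $\partial_\theta\log|\Lambda|=6\operatorname{Im}\omega\le0$ by (7). The other quadrants follow by symmetry. ∎

## 5. The upper bound in Theorem 1

Suppose that $W$ is admissible of length $n$ and distance at least $d\ge2$. Then $\frac1n(\partial_x+\frac13\partial_y)W$ is admissible of length $n-1$ and distance at least $d-1$. Indeed, $S$ fixes the vector $(1,\frac13)$, and the new shadow is $\frac2{3n}\partial_yW^*$. Thus
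$$d_{LP}(n-1)\ge d_{LP}(n)-1.\tag{8}$$
We may therefore assume $6\mid n$. The identity $W\circ S=W$ then makes $W^*$ even in $y$, so $B_w=0$ for odd $w$.

In this section $c$ and $C$ denote positive constants independent of $n$ and $w$.

### 5.1. Linear relations

Fix $r\in(r_*,1/3)$ and put
$$\lambda=\frac{\sigma(r)-\omega(r)}{\chi(r)}>0,\qquad Z=\Lambda^{n/6}j^{\lceil\lambda n\rceil},\qquad N=P(r)^nZ(r).$$
The function $Z$ is even, and $Z(s(z))=P(z)^nZ(z)$. For a rational function $a$ with finite poles only in $\{0,\pm1\}$, put
$$I_w(a)=\frac1{2\pi i}\oint_\Gamma a(z)z^wZ(z)\frac{dz}z .$$

Let $J(z)=z(1-z)/(1+z)^2$. Direct computation gives $J(s(z))=J(z)$ and $J(-s(z))=(z^2-1)/(8z^2)$. For an integer $\ell\ge0$ set
$$\alpha_\ell(z)=J(z)^{-\ell}\,\frac{1-3z}{1-z^2},\qquad \beta_\ell(z)=\Big(\frac{8z^2}{z^2-1}\Big)^{\ell}\frac1{1-z^2}.$$

**Lemma 4.** *With $A_0=1$, we have $\sum_wA_wI_w(\alpha_\ell)=\sum_wB_wI_w(\beta_\ell)$.*

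*Proof.* The differential
$$ZWJ^{-\ell}\,\frac{dJ}J=\alpha_\ell ZW\,\frac{dz}z$$
is holomorphic on $\overline U$, including $\infty$, and is invariant under $s$. Its pullback under $z\mapsto-s(z)$ is $-2\beta_\ell ZW^*\,dz/z$. By Cauchy's theorem, its integrals over $\Gamma$, $s(\Gamma)$ and $-s(\Gamma)$ sum to zero. ∎

### 5.2. Estimates for the coefficients

The function $\omega_\lambda=\omega+\lambda\chi$ has negative derivative on $(r_*,s(r_*))$. It also satisfies (6), because $j\circ s=j$. Hence
$$\omega_\lambda(r)=\sigma(r),\qquad\omega_\lambda(1/3)=1/4,\qquad\omega_\lambda(s(r))=0.$$

Choose $r_-\in(r_*,r)$ and put $\eta=\omega_\lambda(r_-)-\sigma(r)>0$. By taking $r_-$ close to $r$, we can make $\eta$ as small as we like and ensure that
$$\sigma(r)+\eta-\sigma(r_-)<\lambda\chi(1/4).\tag{9}$$
Call $w\geq 0$ *low* if $w\le(\sigma(r)+\eta)n$, and *high* otherwise. For low $w$, define $\rho_w\in[r_-,s(r)]$ by $\omega_\lambda(\rho_w)=w/n$, and put
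$$m_w=\frac{\rho_w^{\,w}Z(\rho_w)}{\sqrt{-2\pi n\rho_w\omega_\lambda'(\rho_w)}}>0.$$
For all $w$, put
$$p_w=\inf_{0<x\le1/3}P(x)^nx^{-w}.$$
The infimum is attained at $R(w/n)$ if $0<w\le n/2$, and it equals $3^w$ if $w\ge n/2$. Since $Z(s(r))=N$, we obtain
$$m_0\asymp N/\sqrt n,\qquad\text{and}\qquad m_wp_w=Ne^{o(n)}\ \text{ if }\ w/n\to\sigma(r).\tag{10}$$

**Lemma 5.** *For fixed $a$, uniformly in $w$ as $n\to\infty$,*
$$I_w(a)=m_w\big(a(\rho_w)+(-1)^wa(-\rho_w)+o(1)\big)\quad\text{for low }w,$$
$$|I_w(a)|\le Ce^{-cn}N/p_w\quad\text{for high }w.$$

*Proof.* For $r_*<\rho<s(r_*)$, Proposition 3(d) lets us deform $\Gamma$ to the boundary $\Gamma_\rho$ of $D\cup\{|z|<\rho\}$. This contour consists of a circular part, where $|z|=\rho$, and possibly a part of $\Gamma$, where $\rho\le|z|<1/4$.

Let $w$ be low, and take $\rho=\rho_w$. On the part in $\Gamma$, Proposition 3(b) gives
$$|z^wZ(z)|\le x^wj(x)^{\lceil\lambda n\rceil}P(x)^{-n},\qquad x=|z|.$$
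By (9), the right side decreases for $r_-\le x\le1/4$. So it is at most
$$\rho^wZ(\rho)\big(P(\rho)^6\Lambda(\rho)\big)^{-n/6}.$$
By Proposition 3(c), this is exponentially smaller than $m_w$.

On the circular part, $|\Lambda|^{1/6}|j|^\lambda$ attains its maximum only at $\pm\rho$. This follows from Proposition 3(d) and the strict inequality for $|j|$ in Section 2. At these two points the phase
$$\tfrac wn\log z+\tfrac16\log\Lambda+\lambda\log j$$
is stationary. Its second derivative with respect to $\arg z$ is $\rho\,\omega_\lambda'(\rho)<0$. Laplace's method gives the first formula. The estimate is uniform because $\rho$ ranges over a compact subinterval of $(r_*,s(r_*))$ and $0\le\lceil\lambda n\rceil-\lambda n<1$.

Let $w$ be high, and take $\rho=r$. On the part in $\Gamma$,
$$p_w|z^wZ(z)|\le P(|z|)^n|Z(z)|\le j(r)^{\lceil\lambda n\rceil}=N\big(P(r)^6\Lambda(r)\big)^{-n/6}\le e^{-cn}N.$$
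For the circular part, fix $r'\in(r,1/3)$ with $\sigma(r')<\sigma(r)+\eta$. Then
$$p_w|z^wZ(z)|\le P(r')^n(r/r')^wZ(r)\le e^{-cn}N.$$
This proves the second estimate. ∎

We record the signs. For $0<\rho<1$, the number $\beta_\ell(\rho)=\beta_\ell(-\rho)$ has sign $(-1)^\ell$. The number $\alpha_\ell(\rho)$ has the sign of $1-3\rho$, and
$$\Big|\frac{\alpha_\ell(\rho)}{\alpha_\ell(-\rho)}\Big|=\Big(\frac{1+\rho}{1-\rho}\Big)^{3\ell}\,\frac{|1-3\rho|}{1+3\rho}.\tag{11}$$

### 5.3. Proof that $\limsup d_{LP}(n)/n\le\delta_*$

Suppose there are admissible forms with $n\to\infty$ and $d\ge\delta n$, where $\delta_*<\delta<1/2$. Fix $\delta'\in(\delta_*,\delta)$.

**Step 1: a crude bound.** Differentiating $W(z)=P(z)^nW(s(z))$ at the fixed point $z=1/3$ gives $zW'=nW/4$ there. Hence
$$\delta\,\big(W(1/3)-1\big)\le W(1/3)/4.$$
Since $\delta>1/4$, the value $W(1/3)$ is bounded. Also $W^*(1/3)=W(-1/3)\le W(1/3)$. Thus
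$$A_w+B_w\le C\,3^w.\tag{12}$$

**Step 2: a binomial bound.** We claim that
$$M:=\max_{w\ge\delta'n}\frac{A_w+B_w}{p_w}\le e^{o(n)}.$$
Otherwise, along a subsequence, $M\ge e^{\varepsilon n}$ for some $\varepsilon>0$, and the maximum is attained at some $w_n$ with $w_n/n\to\xi\ge\delta'$. By (12), $\xi<1/2$. Apply Sections 5.1 and 5.2 with $r=R(\xi)$.

If $w>0$ is low and $A_w\ne0$, then $w/n\ge\delta>1/4$. So $\rho_w$ lies in a fixed compact subset of $(r_*,1/3)$. Choose $\ell$ odd and so large that (11) is at least $2$ on this set. For large $n$, Lemma 5 gives $I_w(\alpha_\ell)\ge cm_w$ for these $w$. It also gives $-I_w(\beta_\ell)\ge cm_w$ for all even low $w$.

Lemma 4 now yields
$$c\sum_{w>0\text{ low}}(A_w+B_w)m_w\le|I_0(\alpha_\ell)|+Cne^{-cn}MN.$$
Keep only the term $w=w_n$ on the left, and use (10). We get
$$Me^{-o(n)}\le C+Cne^{-cn}M,$$
which contradicts $M\ge e^{\varepsilon n}$. This proves the claim.

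**Step 3: the contradiction.** Now take $r=R(\delta')$ and $\eta<\delta-\delta'$. Then $A_w=0$ for all low $w>0$.

Choose $\ell$ even and so large that (11) is at least $2$ at $\rho_0=s(r)>1/3$. For large $n$, Lemma 5 gives $-I_0(\alpha_\ell)\ge cN/\sqrt n$, and $I_w(\beta_\ell)>0$ for all even low $w$. By Lemma 4 and Step 2,
$$\frac{cN}{\sqrt n}\le-I_0(\alpha_\ell)+\sum_{w\text{ low}}B_wI_w(\beta_\ell)\le Cne^{-cn}MN\le e^{-cn+o(n)}N.$$
This is impossible for large $n$. ∎

## 6. Lower bounds

We treat two cases together. In case I, the group is $\langle S\rangle$ and all real forms of degree $n$ are allowed. In case II, $n$ is even, the group is $\langle S,T\rangle$, and only forms even in $y$ are allowed. For $E=\sum e_wx^{n-w}y^w$ put $\|E\|=\sum|e_w|$.

**Lemma 6.** *Let $0<\delta<\delta'$ and $0<\rho<1$. Suppose that, for large $n$, every allowed form $E$ with group average zero satisfies*
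$$|E(\zeta)|\le\rho^{\delta'n}\|E\|\quad\text{on }|\zeta|=\rho.$$
*Then, for large $n$, there is an invariant form $x^n+\sum_{w>\delta n}A_wx^{n-w}y^w$ with all $A_w\ge0$.*

*Proof.* By Cauchy's estimate, $\sum_{w\le\delta n}|e_w|=o(\|E\|)$. So for large $n$,
$$\sum_{w\le\delta n}|e_w|\le\sum_{w>\delta n}|e_w|$$
for all allowed $E$ with average zero. By the Hahn–Banach theorem there are $\eta_w\in[-1,1]$, with $\eta_w=1$ for $w\le\delta n$, such that $\sum e_w\eta_w=0$ for all these $E$.

Put $q_w=\binom nw3^w$. The inner product $\sum e_we'_w/q_w$ is the Bombieri product in the coordinates $(x,\sqrt3y)$. It is invariant under the orthogonal group of $f$, which contains $S$ and $T$. The form $\sum\eta_wq_wx^{n-w}y^w$, summed over allowed $w$, is orthogonal to all allowed forms of average zero. It is therefore invariant.

The orbit sum of $x^n$ is $x^n+a2^{-n}\sum q_wx^{n-w}y^w$, with $a=1$ in case I and $a=2$ in case II. Hence
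$$x^n+a2^{-n}\sum(1-\eta_w)q_wx^{n-w}y^w$$
has the required properties. ∎

### 6.1. The lower bound in Theorem 1

An invariant form in case II equals its own shadow. By (8), it therefore suffices to verify the hypothesis of Lemma 6 in case II for each $\delta'<\delta_*$.

Let $\|E\|=1$. Having average zero means that
$$E(\zeta)+P(\zeta)^nE(s(\zeta))+P(-\zeta)^nE(s(-\zeta))=0.\tag{13}$$
Put
$$u(\zeta)=\frac12\int\log\Big|\frac{\zeta^2+b}{1+b\zeta^2}\Big|\,d\mu.$$
This function is even and vanishes on the unit circle. It is harmonic in the disc off the slit $L=[-i/\sqrt3,\,i/\sqrt3]$. It is continuous on the closed disc, because the image of $\mu$ under $t\mapsto\tanh(t/2)$ has bounded density.

For $\zeta\in L$, the points $s(\pm\zeta)$ lie in the closed disc. By Lemma 2 and continuity,
$$u(\zeta)=\log|P(\pm\zeta)|+u(s(\pm\zeta)).$$

Fix $\varepsilon>0$ and let $v=|E|\,e^{-nu}\,|f/4|^{\varepsilon n}$. We claim that $v\le1$ on the disc for large $n$, uniformly in $E$.

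The function $v$ is subharmonic off $L$ and at most $1$ on the circle. So if $\max v>1$, the maximum is attained at some $\zeta\in L$. At that point $0\le f(\zeta)\le1$ and $|P(\pm\zeta)|^2=1-\frac34f(\zeta)$. By (13),
$$v(\zeta)\le|P(\zeta)|^{2\varepsilon n}\big(v(s(\zeta))+v(s(-\zeta))\big)\le2\big(1-\tfrac34f(\zeta)\big)^{\varepsilon n}v(\zeta).$$
This forces $f(\zeta)\le1/(\varepsilon n)$. But then $v(\zeta)\le e^{n\max|u|}(\varepsilon n)^{-\varepsilon n}<1$ for large $n$, a contradiction. The claim follows.

The radial derivative of $u$ at $e^{i\theta}$ is $\kappa_\theta\ge\delta_*$. So for $\rho<1$ close to $1$, we have $u<\delta'\log\rho$ on $|\zeta|=\rho$, and $f$ has no zero on this circle. Taking $\varepsilon$ small gives $|E|\le\rho^{\delta'n}$ there. This completes the proof of Theorem 1. ∎

### 6.2. Proof of Theorem 2

**Construction of the form.** We use case I. Let $E\circ S=-E$ and $\|E\|=1$. On the unit disc put $v=x+iy=(1-\zeta)/(1+\zeta)$. Then $x\ge0$ and $1-|\zeta|^2=4x/|1+v|^2$.

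We have $|E|\le1$ throughout the disc. If $x\ge1$, then $|1+3\zeta|\le|1-\zeta|$, and $E=-E\circ S$ gives
$$\tfrac1n\log|E|\le\log\Big|\frac{1-\zeta}2\Big|=\log\Big|\frac v{1+v}\Big|\le-\tfrac14(1-|\zeta|^2).\tag{14}$$

Let $\phi(t)=e^{-t}-(1+e^t)^{-1}$. The function
$$-2\int_0^\infty\sinh(xt)\cos(yt)\,\phi(t)\,\frac{dt}t$$
is bounded and harmonic on $0\le x\le1$. It vanishes for $x=0$. For $x=1$ it equals
$$-\int_0^\infty(e^{-t}-e^{-2t})\cos(yt)\,\frac{dt}t=\log\Big|\frac v{1+v}\Big|.$$
By the maximum principle, on this strip
$$\tfrac1n\log|E|\le-\tfrac12(1-|\zeta|^2)\,C(x,y),\tag{15}$$
where
$$C(x,y)=|1+v|^2\int_0^\infty\frac{\sinh xt}{xt}\,\phi(t)\cos(yt)\,dt.$$

Integration by parts shows that $C(x,y)\to-\phi'(0)=3/4$ as $|y|\to\infty$, uniformly in $x$. With $\psi=(1+e^t)^{-1}$ we have $\phi-\phi''=\psi(1-\psi)(1-2\psi)-\psi\le0$. Hence
$$C(0,y)=\tfrac34+\int_0^\infty(\phi-\phi'')\cos(yt)\,dt\ \ge\ C(0,0)=1-\log2.$$
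So $\liminf C\ge1-\log2$ as $|\zeta|\to1$ within the strip. Since $\frac12(1-\rho^2)\sim-\log\rho$, inequalities (14) and (15) verify the hypothesis of Lemma 6 for each $\delta'<1-\log2$.

The resulting form $W$ equals its MacWilliams transform and has $W(1,1)=2^n$. It is therefore feasible for Delsarte's program, with value $4^{n/2}$.

**The channel bound.** It remains to show that the quaternary channel bound is at least the Delsarte exponent. We follow Salmon's argument for the binary case [S, §2].

By [ABCR, §§3.2 and 4.1], the channel bound, in natural logarithms, is the infimum of $\operatorname{Ent}(G)-\operatorname{Ent}(4G_{00})$. Here $\operatorname{Ent}$ is von Neumann entropy, and $G=(G_{xy})$ runs over the translation-invariant density matrices on the spaces $\mathbb C^K\otimes\mathbb C^m$ with
$$p:=\sum_{x\ne y}\|(G^{1/2})_{xy}\|_{HS}^2<\delta.$$

Put $t(x,y)=1-4\operatorname{dist}(x,y)/(3n)$ on $K^n$, and $t_0=1-4\delta/3$. We use the following case of the moving-subspace theorem [S, §2.2].

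> Let $V$ be a unitary $S_n$-module. Let $\Pi$ project onto a sum of isotypic components of the $K^n\rtimes S_n$-module $\mathbb C^{K^n}\otimes V$. Suppose that $A=\Pi A\Pi\succeq0$ is nonzero and equivariant, and that $\Pi(t\circ A)\Pi\succeq t_1A$ with $t_1>t_0$, where $\circ$ denotes blockwise multiplication. Then Delsarte's value is at most $\frac{1-t_0}{t_1-t_0}\cdot\frac{\operatorname{rank}A}{\operatorname{rank}A_{00}}$.

Fix $G$ as above and $\varepsilon>0$. Let $V\subset(\mathbb C^m)^{\otimes n}$ be the sum of the irreducible $S_n$-submodules of dimension at least $e^{n(\operatorname{Ent}(4G_{00})-\varepsilon)}$. Let $\Pi$ select the irreducible $K^n\rtimes S_n$-modules of dimension at most $e^{n(\operatorname{Ent}(G)+\varepsilon)}$.

The tensor powers have only polynomially many irreducible summands, since their commutants have polynomial dimension. So $V^\perp$ is exponentially smaller than a typical subspace of $(4G_{00})^{\otimes n}$, and it has vanishing mass in this state. A typical subspace of $G^{\otimes n}$ is invariant and has dimension at most $e^{n(\operatorname{Ent}(G)+\varepsilon)}$. Together these facts give $\operatorname{Tr}(\Pi G^{\otimes n})\to1$.

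The map $A\mapsto\Pi(t\circ A)\Pi$, on equivariant operators with $A=\Pi A\Pi$, is self-adjoint and preserves positivity. Its Rayleigh quotient at $\Pi(G^{1/2})^{\otimes n}\Pi$ tends to $1-4p/3>t_0$. By the Perron–Frobenius theorem, its largest eigenvalue has an eigenvector $A\succeq0$.

The range of $A_{00}$ is a nonzero submodule of $V$. Hence Delsarte's value is at most
$$n^{O(1)}\,e^{n(\operatorname{Ent}(G)-\operatorname{Ent}(4G_{00})+2\varepsilon)}.$$
Since this value is at least $2^n$, we get $\operatorname{Ent}(G)-\operatorname{Ent}(4G_{00})\ge\log2$. ∎

## 7. Proof of Theorem 3

The notation in this section is independent of the earlier sections. Let $F_n(t)$ be the weight enumerator or the theta series. A word of weight $w$, or a vector of norm $w$, contributes $t^{w/\gamma}$. By the theorems of Gleason and Hecke [CS, Ch. 7], $F_n$ is a weighted homogeneous polynomial of weight $n$ in $f$ and $g$, whose weights are $n_0/3$ and $n_0$.

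| family | $\gamma$ | $n_0$ | $f$ | $g$ | $c$ |
|---|---|---|---|---|---|
| binary | 4 | 24 | $1+14t+t^2$ | $t(1-t)^4$ | 4 |
| ternary | 3 | 12 | $1+8t$ | $t(1-t)^3$ | 3 |
| lattices | 2 | 24 | $\Theta_{E_8}$ | $t\prod_{i\geq1}(1-t^i)^{24}$ | 24 |

The same space contains a series $E_n$ given as follows, where $t=z^\gamma$:

- for binary codes, $E_n=1+z^n+\sum_{\epsilon^4=1}\big((1+\epsilon z)/\sqrt2\big)^n$;
- for ternary codes, $E_n=1+\sum_{\epsilon^3=1}\big((1+2\epsilon z)/\sqrt3\big)^n$;
- for lattices, the Eisenstein series of weight $n/2$ with constant term $1$.

In each case $E_n-1$ has nonnegative coefficients. For fixed $t\in(0,1)$ we have $E_n(t)-1\sim e^{np(t)}$, where $e^{p}$ is respectively
$$\frac{1+z}{\sqrt2},\qquad\frac{1+2z}{\sqrt3},\qquad\Big(\frac{2\pi}{\log(1/t)}\Big)^{1/2}.$$
Write $\mathcal D=t\,d/dt$ and $j=f^3/g=t^{-1}+\sum_{i\ge0}j_it^i$. All $j_i$ are nonnegative.

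**Lemma 7.** *Let $0<\tau<1$ and $\vartheta=-\mathcal Dj(\tau)/\mathcal D^2j(\tau)$. If $\vartheta>0$ and*
$$\frac{1-c\tau(1+\vartheta)}{n_0}<\mathcal Dp(\tau),$$
*then $\limsup d/n\le\gamma\,\mathcal Dp(\tau)$.*

*Proof.* Put
$$h=\frac{\log|g|+\lambda\operatorname{Re}j}{n_0},\qquad \lambda=\frac{c\tau}{\mathcal D^2j(\tau)}.$$
Since $\mathcal D\log g(\tau)\le1-c\tau$, the hypothesis gives $\mathcal Dh(\tau)<\mathcal Dp(\tau)$ along the real axis.

Let $t=\tau e^{i\theta}$ and $u=1-\cos\theta\in[0,2]$. By concavity in $u$, we have $\log|1-t|\ge\log(1-\tau)+\tau u$. Hence $\log|g(t)|\ge\log g(\tau)+c\tau u$. From $1-\cos m\theta\le m^2u$ we get $\operatorname{Re}j(t)\ge j(\tau)-u\,\mathcal D^2j(\tau)$. Therefore
$$h(t)\ge h(\tau)\quad\text{on }|t|=\tau.$$

Let $V=F_n-E_n$. Then $V^3/g^{3n/n_0}$ is a polynomial in $j$. So $(|V|e^{-nh})^3$ is the modulus of an entire function of $j$.

Take $\tau'>\tau$ with $\mathcal Dj(\tau')<0$, that is, $\sum ij_i\tau'^{\,i-1}<\tau'^{-2}$. Then the difference quotient $(j(t)-j(\tau'))/(t-\tau')$ has no zero in $0<|t|\le\tau$. So the curve $j(\{|t|=\tau\})$ has winding number $-1$ about $j(\tau')$. The maximum principle in the $j$-plane gives
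$$|V(\tau')|\le e^{n(h(\tau')-h(\tau))}\big[(F_n(\tau)-1)+(E_n(\tau)-1)\big].\tag{16}$$

Suppose that, along a sequence, $F_n-1$ vanishes to order at least $an$, where $a>\mathcal Dp(\tau)$. Since $\mathcal Dh(\tau)<\mathcal Dp(\tau)<a$, for each fixed $\tau'$ slightly larger than $\tau$ the right side of (16) is
$$o\big(F_n(\tau')-1\big)+o\big(E_n(\tau')-1\big).$$
Hence $F_n(\tau')-1\sim e^{np(\tau')}$. Comparing two such points $\tau'<\tau''$ gives
$$p(\tau'')-p(\tau')\ge a\log(\tau''/\tau').$$
Letting both points tend to $\tau$ gives $\mathcal Dp(\tau)\ge a$, a contradiction. ∎

To apply the lemma, let $\delta$ be the claimed bound, and choose $\tau$ with $\gamma\,\mathcal Dp(\tau)=\delta$. Put $\varepsilon=\sum_{i\ge1}i^2j_i\tau^{i+1}$, so that $\vartheta\ge1-2\varepsilon$. Since $i^2\le4^{i-1}$,
$$\varepsilon\le\tfrac1{16}\big[tj(t)-1-j_0t\big]_{t=4\tau},$$
with $j_0=46$, $27$ and $744$ respectively. Evaluation gives:

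| $\delta$ | $\tau$ | bound on $\varepsilon$ | $\gamma(1-1.98\,c\tau)/n_0$ |
|---|---|---|---|
| $0.1647$ | $\big(\frac\delta{1-\delta}\big)^4=0.0015114\ldots$ | $0.002$ | $0.16467\ldots$ |
| $0.2438$ | $\big(\frac\delta{2-2\delta}\big)^3=0.0041889\ldots$ | $0.006$ | $0.24377\ldots$ |
| $0.08331$ | $e^{-1/\delta}=6.123\ldots\times10^{-6}$ | $0.001$ | $0.083309\ldots$ |

In each row $\vartheta>0.98$ and the last entry is less than $\delta$. Lemma 7 gives Theorem 3. ∎
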